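\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\fix}{\mathrm{F}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\wev}{\widetilde{\mathrm{ev}}}
\newcommand{\GLr}{\mathrm{GL}_r(\C)}
\newcommand{\prk}{\mathrm{P}_{r,N-r}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The $K$-theoretic Vafa--Intriligator formula]
{The $K$-theoretic Vafa--Intriligator formula via symmetric products}
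\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Sinha and Zhang for virtual Euler
characteristics over the Quot scheme of a curve of any genus. One torus
localization treats all genera, with no degeneration of the curve,
wall-crossing or quantum $K$-theory. The factor that depends on the genus
appears as the $g$-th power of an $r\times r$ determinant. Equivariant
parameters and a level structure are included in the same calculation.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth connected complex projective curve of genus $g$, and fix
integers $1\le r\le N$ and $d\ge0$. The subsheaves of $\cO_C^{\oplus N}$ of rank
$r$ and degree $-d$ form the Quot scheme $\quot_d=\quot_d(C,N,r)$.
Marian--Oprea~\cite{MO} equipped it with a perfect obstruction theory and obtained
the Vafa--Intriligator formula for its virtual intersection numbers by
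localization. Sinha--Zhang~\cite{SZ2} found the corresponding formula in
$K$-theory. They localize only for $C=\mathbb{P}^1$, and reach the other curves
through the topological quantum field theory constructed in~\cite{SZ1}.

In this paper, we prove their formula directly on $C$.

\subsection{The formula of Sinha and Zhang}
Write $\cS$ and $\cQ$ for the universal subbundle and quotient on
$\quot_d\times C$, and $\pi$ for the projection to $\quot_d$. Given $p\in C$, put
$\cS_p=\cS|_{\quot_d\times\{p\}}$. A representation $\rV$ of $\GLr$ determines an
associated bundle $\wev_p^*(\rV)$ on $\quot_d$, the standard representation giving
$\cS_p^\vee$.

Let $\prk$ consist of the partitions
$N-r\ge\lambda_1\ge\dots\ge\lambda_r\ge0$, and define the complement $\lambda^*$ by
$\lambda^*_i=N-r-\lambda_{r+1-i}$. The Grothendieck polynomials are
\[
G_\lambda(x_1,\dots,x_r)=
\frac{\det\big(x_j^{\lambda_i+r-i}(1-x_j)^{i-1}\big)}{\prod_{i<j}(x_i-x_j)} .
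\]
The \emph{Euler representation} of~\cite[\S3.5]{SZ2} is, by definition, the
virtual representation with character
\begin{equation}\label{eq:h}
h(z_1,\dots,z_r)=\frac{1}{z_1\cdots z_r}\sum_{\lambda\in\prk}
G_\lambda(x)\,G_{\lambda^*}(x),\qquad x_i=1-z_i^{-1}.
\end{equation}
Throughout, $\Delta(z)=\prod_{i\ne j}(z_i-z_j)$, with $1\le i,j\le r$.

\begin{theorem}[{\cite[Theorem 1.3]{SZ2}}]\label{thm:main}
If $\rV$ has character $v$, then
\[
\chi^{\vir}\big(\quot_d,\wev_p^*(\rV)\big)
=[t^d]\sum_{z_1,\dots,z_r}(v\cdot h^g)(z_1,\dots,z_r)\,\Delta(z)
\prod_{i=1}^r\frac{z_i^{N-r+d}}{P'(z_i)},
\]
where $\{z_1,\dots,z_r\}$ runs through the $r$-element sets of roots of
\[
P(z)=(z-1)^N+(-1)^rz^{N-r}t .
\]
\end{theorem}

The sum is a rational function of $t$, regular at $t=0$ (see
Section~\ref{subsec:roots}), and $[t^d]$ denotes its $d$-th Taylor coefficient.

\subsection{Equivariant parameters and level}
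Our argument proves more. Let $T=(\C^*)^N$ act on the $k$-th summand of
$\cO_C^{\oplus N}$ by the $k$-th coordinate character $\alpha_k$, and set
$a_k=\alpha_k^{-1}$. For an integer $\ell$ with $-r<\ell\le N-r$, define
\[
\varphi(z)=(-1)^{r-1}z^{r+\ell}\prod_{k=1}^N\Big(1-\frac{a_k}{z}\Big),
\qquad
B(z,w)=\frac{w\varphi(z)-z\varphi(w)}{z-w},
\]
so that $B(z,z)=z\varphi'(z)-\varphi(z)$, and put
\[
h_{a,\ell}(z_1,\dots,z_r)=
\frac{\det\big(B(z_i,z_j)\big)_{1\le i,j\le r}}{z_1\cdots z_r\,\Delta(z)} .
\]
This is a Laurent polynomial in $z$ and $a$, symmetric in $z$, because
$\det(B(z_i,w_j))$ is a Laurent polynomial that is alternating in $z$ and in $w$
separately.

\begin{theorem}\label{thm:equivariant}
In every genus,
\begin{multline*}
\chi^{\vir,T}\big(\quot_d,\det(R\pi_*\cS^\vee)^{-\ell}\otimes\wev_p^*(\rV)\big)\\
=[t^d]\sum_{z_1,\dots,z_r}(v\cdot h_{a,\ell}^{\,g})(z_1,\dots,z_r)\,\Delta(z)
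\prod_{i=1}^r\frac{z_i^{N-r+d-\ell}}{P'(z_i)},
\end{multline*}
where $\{z_1,\dots,z_r\}$ runs through the $r$-element sets of roots of
\begin{equation}\label{eq:P}
P(z)=\prod_{k=1}^N(z-a_k)+(-1)^rz^{N-r-\ell}t
=(-1)^{r-1}z^{N-r-\ell}\big(\varphi(z)-t\big).
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} is the specialization $\ell=0$, $a_k=1$. The case $g=0$
is~\cite[Theorem 3.4]{SZ2}, from which that paper derives its bialternant formulas
and vanishing theorems.

\subsection{Method and related work}
The original proof of Theorem~\ref{thm:main} lowers the genus by one at the cost
of inserting $h$. That step is established in~\cite{SZ1} from degeneration
formulas for Quot schemes, two sequences of quasimap wall-crossings, and vanishing
theorems for Schur bundles. We replace all of this by one observation. Integration
over a fixed locus produces the $g$-th power of the determinant of the matrix
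\begin{equation}\label{eq:M}
M_{ij}=\delta_{ij}\,z_i\varphi'(z_i)-\varphi(z_i),\qquad 1\le i,j\le r,
\end{equation}
and for distinct $z_1,\dots,z_r$,
\begin{equation}\label{eq:key}
\varphi(z_1)=\dots=\varphi(z_r)=t\quad\Longrightarrow\quad M_{ij}=B(z_i,z_j).
\end{equation}
Indeed, the diagonal entries always agree, and the other entries are $-t$ on both
sides.

The tools are known. The fixed loci and their normal bundles are those
of~\cite{MO}. We sum over degrees as in~\cite{OP} and in the genus-zero proof
of~\cite{SZ2}. Writing integrals over a symmetric product as residues goes back to
Zagier (see~\cite{Th}), and determinants arise from integrals over Jacobians in
the index formula of Teleman--Woodward~\cite{TW}. Closest to
Proposition~\ref{prop:residue} below are the calculations of
Bullimore--Ferrari--Kim~\cite{BFK} for twisted indices of $\mathcal N=4$ gauge
theories, and of Ontani--Sinha--Xu~\cite{OSX} for intersection numbers on
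Hyperquot schemes. To recognize $h$ we use a case of the Cauchy identity of
Motegi--Sakai~\cite{MS}. They obtained it from the five-vertex model; we include a
proof by linear algebra. In physics, gauge-theoretic determinants of this kind are
matched with norms of Bethe vectors in~\cite{UY,Guo}, and \eqref{eq:key} plays the
same role here.

We take as given only the description of the fixed loci, virtual localization,
Riemann--Roch, and classical facts about symmetric products. No result
of~\cite{SZ1,SZ2} is used.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} treats symmetric functions and integrals over symmetric
products. Section~\ref{sec:proof} contains the localization and the proofs of both
theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sums over roots}\label{subsec:roots}
The polynomial~\eqref{eq:P} is monic of degree $N$. If $z_1,\dots,z_N$ are its
roots, the sum in Theorem~\ref{thm:equivariant} has the form
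\[
\sum_{|I|=r}\frac{f(z_I)}{\prod_{i\in I,\,k\notin I}(z_i-z_k)}
\]
for a symmetric Laurent polynomial $f$. This expression is symmetric in
$z_1,\dots,z_N$, and its product with $\prod_{i<k}(z_i-z_k)$ is an alternating
Laurent polynomial. It is therefore a symmetric Laurent polynomial, hence a
polynomial in the coefficients of $P$ and in $1/P(0)$. At $t=0$ we have
$P(0)=\pm a_1\cdots a_N$. Thus each Taylor coefficient in $t$ is a Laurent
polynomial in $a$, and taking $[t^d]$ commutes with specializing $a$.

\subsection{Grothendieck polynomials}

\begin{lem}[{cf.~\cite{MS}}]\label{lem:cauchy}
If $\ell=0$ and $a_1=\dots=a_N=1$, then $h_{a,\ell}=h$.
\end{lem}

\begin{proof}
Consider the polynomial
\[
\beta(y,x)=\frac{y^N(1-x)^{r-1}-x^N(1-y)^{r-1}}{y-x}.
\]
With $x_i=1-z_i^{-1}$ we have $z_i-z_j=z_iz_j(x_i-x_j)$ and
$B(z_i,z_j)=(-z_iz_j)^{r-1}\beta(x_i,x_j)$. By~\eqref{eq:h}, the claim becomes
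\begin{equation}\label{eq:cauchy}
\det\big(\beta(x_i,x_j)\big)=\Delta(x)\sum_{\lambda\in\prk}G_\lambda(x)G_{\lambda^*}(x).
\end{equation}

On the space $W$ of polynomials in $y$ of degree less than $N$, define
\[
\langle f_1,f_2\rangle=[y^{N-1}]\,f_1f_2\,(1-y)^{1-r},
\]
and extend this pairing to $\wedge^rW$ by determinants. Since
$\beta(y,x)(1-y)^{1-r}\equiv\sum_{m<N}x^{N-1-m}y^m$ modulo $y^N$, we have
\begin{equation}\label{eq:reproduce}
\langle f,\beta(\,\cdot\,,x)\rangle=f(x)\qquad\text{for }f\in W.
\end{equation}
Put $w_\lambda=\bigwedge_{i=1}^r y^{\lambda_i+r-i}(1-y)^{i-1}\in\wedge^rW$ and
$\varepsilon=(-1)^{r(r-1)/2}$. Reversing the order of the factors of $w_{\mu^*}$
gives
\[
\varepsilon\,\langle w_\lambda,w_{\mu^*}\rangle
=\det\Big([y^{\mu_j-\lambda_i+i-j}](1-y)^{i-j}\Big)=\delta_{\lambda\mu}.
\]
To see the last equality, which is also the initial condition in Sch\"utz's
determinant formula~\cite{Sch}, compare $\mu_1$ with $\lambda_1$. If
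$\mu_1<\lambda_1$, the first row vanishes. If $\mu_1>\lambda_1$, the first column
vanishes, as $(1-y)^{i-1}$ has degree $i-1$. If $\mu_1=\lambda_1$, the first row
is $(1,0,\dots,0)$, and we continue with the complementary minor, which has the
same form.

The $\binom Nr$ vectors $w_{\lambda^*}$ therefore form a basis of $\wedge^rW$, and
every $\kappa\in\wedge^rW$ satisfies
\begin{equation}\label{eq:expand}
\kappa=\varepsilon\sum_\lambda\langle w_\lambda,\kappa\rangle\,w_{\lambda^*}.
\end{equation}
Take $\kappa=\bigwedge_j\beta(\,\cdot\,,x_j)$. By~\eqref{eq:reproduce},
$\langle\kappa,\kappa\rangle=\det(\beta(x_i,x_j))$ and
$\langle w_\lambda,\kappa\rangle=G_\lambda(x)\prod_{i<j}(x_i-x_j)$. Pairing
\eqref{eq:expand} with $\kappa$ gives~\eqref{eq:cauchy}.
\end{proof}

\subsection{Symmetric products}\label{subsec:sym}
For $d_1,\dots,d_r\ge0$, set
\[
\fix=C^{(d_1)}\times\dots\times C^{(d_r)},\qquad
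J=\prod_{i=1}^r\Pic^{d_i}(C),\qquad n_i=d_i+1-g .
\]
Let $\cD_i\subset\fix\times C$ be the $i$-th universal divisor. We suppress
pullbacks along the Abel--Jacobi map $\fix\to J$, and recall two facts
from~\cite[\S VIII.2 and \S I.5]{ACGH}.

First, let $\omega$ be the point class of $C$, and let $e_s,e_s'$
$(1\le s\le g)$ be a symplectic basis of $H^1(C)$, with $e_se_s'=\omega$. Then
\[
c_1(\cO(\cD_i))=\eta_i+\gamma_i+d_i\omega,\qquad
\gamma_i=\sum_{s=1}^g(\xi_{is}e_s+\xi'_{is}e'_s).
\]
Here $\eta_i\in H^2(C^{(d_i)})$, and the $\xi_{is},\xi'_{is}$ form a basis of
$H^1(\Pic^{d_i}(C))$ for which $\sum_s\xi_{is}\xi'_{is}$ is the theta class and
$\prod_s\xi_{is}\xi'_{is}$ is the point class. We put
\[
\theta_{ij}=\sum_{s=1}^g\xi_{is}\xi'_{js},\qquad\text{so that}\qquad
\gamma_i\gamma_j=-(\theta_{ij}+\theta_{ji})\,\omega .
\]
Second, Poincar\'e's formula says that for all $m\ge0$ the pushforward of
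$\eta_i^m$ from $C^{(d_i)}$ to $\Pic^{d_i}(C)$ is
$\theta_{ii}^{\,m+g-d_i}/(m+g-d_i)!$, read as zero if $m+g-d_i<0$.

\begin{lem}\label{lem:sym}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item Let $L=\cO(\sum m_i\cD_i)$, and let $f$ be a power series with $f(0)\ne0$.
The multiplicative characteristic class defined by $f$ takes on $R\pi_*L$ the value
\[
f(\eta)^n\exp\Big(-\frac{f'(\eta)}{f(\eta)}\,\theta\Big),
\]
where $\eta=\sum m_i\eta_i$, $n=\sum m_id_i+1-g$ and
$\theta=\sum_{i,j} m_im_j\theta_{ij}$.
\item If $\Phi$ is a power series in $\eta_1,\dots,\eta_r$ with coefficients in
$H^*(J)$, then
\[
\int_{\fix}\Phi=\Res_{\eta_1=\dots=\eta_r=0}\ \int_J\Phi\,
\prod_{i=1}^r\eta_i^{-n_i}e^{\theta_{ii}/\eta_i}\,d\eta_i ,
\]
where on the right the $\eta_i$ are formal variables.
\item For a matrix $A$ of scalars,
$\int_J\exp\big(\sum_{i,j}A_{ij}\theta_{ij}\big)=(\det A)^g$.
\end{enumerate}
\end{lem}

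\begin{proof}
(i) Grothendieck--Riemann--Roch gives $\ch(R\pi_*L)=e^\eta(n-\theta)$. So the
$m$-th power sum of the Chern roots is $n\eta^m-m\eta^{m-1}\theta$, and the sum of
$\log f$ over the roots is $n\log f(\eta)-\theta(\log f)'(\eta)$.

(ii) Poincar\'e's formula says precisely that the pushforward of $\eta_i^m$ is the
residue of $\eta_i^{m-n_i}e^{\theta_{ii}/\eta_i}d\eta_i$.

(iii) The exponential is a product over $s$. The top-degree part of the $s$-th
factor is
$\prod_i\big(\xi_{is}\sum_jA_{ij}\xi'_{js}\big)=\det A\cdot\prod_i\xi_{is}\xi'_{is}$.
\end{proof}

\section{Localization in all genera}\label{sec:proof}

Both sides of Theorem~\ref{thm:equivariant} are Laurent polynomials in $a$. We may
therefore evaluate all characters at a general point of $T$, and treat
$a_1,\dots,a_N$ as distinct nonzero complex numbers.

\subsection{Fixed loci}
By~\cite[\S3]{MO}, the components of the fixed locus of $\quot_d$ are indexed by a
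subset $I\subset\{1,\dots,N\}$ of size $r$ and nonnegative integers
$(d_i)_{i\in I}$ with sum $d$. To ease notation, take $I=\{1,\dots,r\}$. The
component is then the variety $\fix$ of Section~\ref{subsec:sym}, and over it
\[
\cS^\vee=\cL_1\oplus\dots\oplus\cL_r,\qquad \cL_i=\cO(\cD_i)\otimes\alpha_i^{-1}.
\]
The virtual tangent bundle $R\pi_*(\cS^\vee\otimes\cQ)$ restricts to
\begin{equation}\label{eq:tangent}
\sum_{i=1}^r\sum_{k=1}^NR\pi_*(\cL_i\otimes\alpha_k)
-\sum_{i\ne j}R\pi_*(\cL_i\otimes\cL_j^{-1})-r\,R\pi_*\cO .
\end{equation}
The terms with $k=i$ and the trivial last term make up the fixed part
$\sum_i\pi_*\cO_{\cD_i}(\cD_i)=T\fix$, and the induced virtual class is $[\fix]$.
The other terms form the virtual normal bundle $\mathcal N$. Virtual
localization (\cite{GP}, \cite{FG}, \cite[Theorem 3.3]{Qu}), combined with
Riemann--Roch on $\fix$, states that for an equivariant bundle $E$,
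\begin{equation}\label{eq:loc}
\chi^{\vir,T}(\quot_d,E)=\sum_{\fix}\int_{\fix}
\frac{\ch^T(E|_{\fix})\,\td(\fix)}{\ch^T(\wedge_{-1}\mathcal N^\vee)} .
\end{equation}
(The statement for $T$ follows from that for $\C^*$ by restriction to
one-parameter subgroups with distinct weights.)

\subsection{The contribution of a fixed locus}
Let $E=\det(R\pi_*\cS^\vee)^{-\ell}\otimes\wev_p^*(\rV)$, and let $M$ be the
matrix~\eqref{eq:M}.

\begin{prop}\label{prop:residue}
The term of~\eqref{eq:loc} indexed by $\fix$ equals
\[
\Res_{z_1=a_1,\dots,z_r=a_r}\ v(z)
\Big(\frac{\det M}{z_1\cdots z_r\,\Delta(z)}\Big)^{g}\Delta(z)
\prod_{i=1}^r\frac{z_i^d\,dz_i}{\varphi(z_i)^{d_i+1}} .
\]
\end{prop}

\begin{proof}
Set $z_i=a_ie^{\eta_i}$. We compute the integrand by Lemma~\ref{lem:sym}(i) and
move it to $J$ by Lemma~\ref{lem:sym}(ii). Since $R\pi_*\cO(\cD_i)$ has rank $n_i$
and first Chern class $n_i\eta_i-\theta_{ii}$,
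\[
\ch^T(E|_{\fix})=v(z)\prod_i z_i^{-\ell n_i}e^{\ell\theta_{ii}} .
\]
For $k\ne i$, the term $(i,k)$ of the first sum in~\eqref{eq:tangent} enters
with $f(x)=(1-a_ka_i^{-1}e^{-x})^{-1}$ and contributes
\[
\Big(1-\frac{a_k}{z_i}\Big)^{-n_i}\exp\Big(\frac{a_k}{z_i-a_k}\,\theta_{ii}\Big).
\]
The term $(i,i)$ enters through the Todd class, with $f(x)=x/(1-e^{-x})$. It
contributes the same expression for $k=i$, multiplied by
$\eta_i^{n_i}e^{-\theta_{ii}/\eta_i}$. This multiplier cancels the factor
introduced by Lemma~\ref{lem:sym}(ii). Now
\[
\frac{z\varphi'(z)}{\varphi(z)}=r+\ell+\sum_k\frac{a_k}{z-a_k},
\qquad (r-1)\sum_in_i\equiv(r-1)d\pmod 2 ,
\]
so the product of all factors so far is
\begin{equation}\label{eq:first}
(-1)^{(r-1)d}\,v(z)\prod_i\Big(\frac{z_i^r}{\varphi(z_i)}\Big)^{n_i}
\exp\Big(\sum_i\Big(\frac{z_i\varphi'(z_i)}{\varphi(z_i)}-r\Big)\theta_{ii}\Big).
\end{equation}

The term $(i,j)$ of the second sum enters with $f(x)=1-a_ja_i^{-1}e^{-x}$ and
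contributes
\[
\Big(1-\frac{z_j}{z_i}\Big)^{d_i-d_j+1-g}
\exp\Big(\frac{z_j}{z_j-z_i}\,(\theta_{ii}+\theta_{jj}-\theta_{ij}-\theta_{ji})\Big).
\]
Combine $(i,j)$ with $(j,i)$, using
\[
\frac{1-z_j/z_i}{1-z_i/z_j}=-\frac{z_j}{z_i},\qquad
\frac{z_j}{z_j-z_i}+\frac{z_i}{z_i-z_j}=1 .
\]
The product over all $i\ne j$ is then
\begin{equation}\label{eq:second}
(-1)^{(r-1)d}\,\big(z_1\cdots z_r\,\Delta(z)\big)^{1-g}\prod_iz_i^{d-rn_i}\,
\exp\Big(r\sum_i\theta_{ii}-\sum_{i,j}\theta_{ij}\Big).
\end{equation}

Multiplying \eqref{eq:first} by \eqref{eq:second}, we find that the contribution
of $\fix$ is
\[
\Res_{\eta=0}\ v(z)\big(z_1\cdots z_r\,\Delta(z)\big)^{1-g}
\prod_i\frac{z_i^d\,d\eta_i}{\varphi(z_i)^{n_i}}\
\int_J\exp\Big(\sum_{i,j}\frac{M_{ij}}{\varphi(z_i)}\,\theta_{ij}\Big).
\]
The integral is $(\det M)^g\prod_i\varphi(z_i)^{-g}$ by Lemma~\ref{lem:sym}(iii).
As $n_i+g=d_i+1$ and $d\eta_i=dz_i/z_i$, the proposition follows.
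\end{proof}

\subsection{Summing the contributions}

\begin{proof}[Proof of Theorem~\ref{thm:equivariant}]
The function
\[
\Psi(z)=v(z)\Big(\frac{\det M}{z_1\cdots z_r\,\Delta(z)}\Big)^{g}\Delta(z)
\prod_{i=1}^r\frac{z_i^d}{\varphi'(z_i)}
\]
does not depend on the individual $d_i$. It is holomorphic near
$(a_1,\dots,a_r)$, because the $a_k$ are distinct simple zeros of $\varphi$. Let
$z_k(t)$ be the local inverse of $\varphi$ with $z_k(0)=a_k$. The substitutions
$t_i=\varphi(z_i)$ turn the residue in Proposition~\ref{prop:residue} into
\[
[t_1^{d_1}\cdots t_r^{d_r}]\ \Psi\big(z_1(t_1),\dots,z_r(t_r)\big).
\]
The sum of these coefficients over $d_1+\dots+d_r=d$ is
$[t^d]\,\Psi(z_1(t),\dots,z_r(t))$.

By~\eqref{eq:P}, the $z_k(t)$ are the $N$ roots of $P$, and at each of them
$P'(z)=(-1)^{r-1}z^{N-r-\ell}\varphi'(z)$. By~\eqref{eq:key}, the matrix $M$
equals $(B(z_i,z_j))$ when $z_i=z_i(t)$. Hence at this point
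\[
\Psi=v\cdot h_{a,\ell}^{\,g}\cdot\Delta(z)\prod_{i=1}^r\frac{z_i^{N-r+d-\ell}}{P'(z_i)} .
\]
Summing over the subsets $I$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Theorem~\ref{thm:equivariant}, take $\ell=0$ and set $a_1=\dots=a_N=1$, as
Section~\ref{subsec:roots} permits. Then apply Lemma~\ref{lem:cauchy}.
\end{proof}

\begin{rem}
One can instead use the coordinates $q_i=\varphi(z_i)/(z_1\cdots z_r)$, each of
which is a unit times $z_i-a_i$. Their Jacobian is
$\det M/(z_1\cdots z_r)^{r+1}$, so the same argument gives, for distinct $a_k$,
\[
\sum_{d\ge0}q^d\,\chi^{\vir,T}(\quot_d,E)
=\sum_{|I|=r}(v\cdot h_{a,\ell}^{\,g-1})\big(z_I(q)\big).
\]
Here $z_I(q)$ is the power series solution of the Bethe equations
$\varphi(z_i)=q\,z_1\cdots z_r$ with initial value $(a_i)_{i\in I}$. A formula of
this shape was anticipated in~\cite[\S3.5]{SZ2} on the basis of~\cite{UY}.
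\end{rem}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris,
\emph{Geometry of algebraic curves I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[BFK]{BFK} M.~Bullimore, A.~E.~V.~Ferrari and H.~Kim,
\emph{Twisted indices of 3d $\mathcal N=4$ gauge theories and enumerative geometry
of quasi-maps}, arXiv:1812.05567.

\bibitem[FG]{FG} B.~Fantechi and L.~G\"ottsche,
\emph{Riemann--Roch theorems and elliptic genus for virtually smooth schemes},
Geom. Topol. \textbf{14} (2010), 83--115.

\bibitem[GP]{GP} T.~Graber and R.~Pandharipande,
\emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem[Guo]{Guo} J.~Guo,
\emph{Quantum integrable model for the quantum $K$-theory of Grassmannians with
level structure}, arXiv:2612.42677.

\bibitem[MO]{MO} A.~Marian and D.~Oprea,
\emph{Virtual intersections on the Quot scheme and Vafa--Intriligator formulas},
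Duke Math. J. \textbf{136} (2007), 81--113.

\bibitem[MS]{MS} K.~Motegi and K.~Sakai,
\emph{Vertex models, TASEP and Grothendieck polynomials},
J. Phys. A \textbf{46} (2013), 355201.

\bibitem[OSX]{OSX} R.~Ontani, S.~Sinha and W.~Xu,
\emph{Intersection theory of Hyperquot schemes on curves}, arXiv:2512.00578.

\bibitem[OP]{OP} D.~Oprea and R.~Pandharipande,
\emph{Quot schemes of curves and surfaces: virtual classes, integrals, Euler
characteristics}, Geom. Topol. \textbf{25} (2021), 3425--3505.

\bibitem[Qu]{Qu} F.~Qu, \emph{Virtual pullbacks in $K$-theory},
Ann. Inst. Fourier \textbf{68} (2018), 1609--1641.

\bibitem[Sch]{Sch} G.~M.~Sch\"utz,
\emph{Exact solution of the master equation for the asymmetric exclusion process},
J. Stat. Phys. \textbf{88} (1997), 427--445.

\bibitem[SZ1]{SZ1} S.~Sinha and M.~Zhang,
\emph{Quantum $K$-invariants via Quot schemes I}, arXiv:2406.12191.

\bibitem[SZ2]{SZ2} S.~Sinha and M.~Zhang,
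\emph{Quantum $K$-invariants via Quot schemes II}, arXiv:2410.23486.

\bibitem[TW]{TW} C.~Teleman and C.~Woodward,
\emph{The index formula for the moduli of $G$-bundles on a curve},
Ann. of Math. \textbf{170} (2009), 495--527.

\bibitem[Th]{Th} M.~Thaddeus,
\emph{Stable pairs, linear systems and the Verlinde formula},
Invent. Math. \textbf{117} (1994), 317--353.

\bibitem[UY]{UY} K.~Ueda and Y.~Yoshida,
\emph{3d $\mathcal N=2$ Chern--Simons-matter theory, Bethe ansatz, and quantum
$K$-theory of Grassmannians}, J. High Energy Phys. \textbf{08} (2020), 157.

\end{thebibliography}

\end{document}
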